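\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rank}{\operatorname{rank}}

\title{Metric Transforms and Low Rank Matrices via Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Alman, Chu,
Miller, Narayanan, Sellke and Song:
\begin{enumerate}
\item The positive definite kernels of Manhattan distance are exactly the
completely monotone functions.
\item The functions that send Manhattan distances to Manhattan distances, or to
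squared Euclidean distances, are exactly the Bernstein functions.
\item An analytic function whose entry-wise application makes every $n\times n$
matrix of rank at most $\lceil\log_2 n\rceil+1$ singular is a polynomial of degree
below $\lceil\log_2 n\rceil$. We need only continuity on some interval.
\end{enumerate}
Everything follows from three identities for finite differences. We use no
eigenvalues, Fourier analysis or representation theory, and we do not use
Bernstein's integral representation, even for the classical directions.
\end{abstract}

\section{Introduction}

This paper revisits three classifications from the work of Alman, Chu, Miller,
Narayanan, Sellke and Song~\cite{acmnss}. They obtain all three from the spectra of
matrices indexed by the corners of a hyperrectangle, and then recover finite
differences of the unknown function from these spectra. We work with the finite
differences directly, which reduces each proof to a few lines.

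Sections~\ref{sec:kernel}, \ref{sec:metric} and~\ref{sec:rank} state the results on
kernels, metric transforms and low rank matrices. Section~\ref{sec:tech} explains
the method and compares it with earlier proofs.

\subsection{Kernel Methods}\label{sec:kernel}

A kernel method needs a similarity function whose values are inner products. The
first result determines which functions of Manhattan distance qualify.

\begin{definition}[Positive definite Manhattan kernel]
We call $f:[0,\infty)\to\R$ a \emph{positive definite Manhattan kernel} if
$\big(f(\|x_u-x_v\|_1)\big)_{u,v}$ is positive semi-definite for every finite list
of points $x_u\in\R^m$, in every dimension $m$.
\end{definition}

\begin{definition}[Completely monotone function]
A function on $(0,\infty)$ is \emph{completely monotone} if it is smooth and
$(-1)^kf^{(k)}\ge0$ for all $k\ge0$. For a function on $[0,\infty)$ we require in
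addition that $f(0)\ge\lim_{t\downarrow0}f(t)$.
\end{definition}

\subsubsection{Main Result}

\begin{theorem}[{\cite[Theorem 1.5]{acmnss}}]\label{thm:kernel}
The positive definite Manhattan kernels are precisely the completely monotone
functions on $[0,\infty)$.
\end{theorem}

No regularity is assumed, and a jump at $0$ is allowed. For continuous $f$, the
classification goes back to Bretagnolle, Dacunha-Castelle and Krivine~\cite{bdk},
who treat the spaces $L^p$; see also~\cite[Chapter 5]{bcr}.

\subsection{Metric Transforms}\label{sec:metric}

The second result asks that the values of $f$ be distances in place of inner
products.

\begin{definition}[Metric transform]
We say $f$ \emph{transforms Manhattan distances to Manhattan distances} if every
finite set $X\subseteq\ell_1$ has a map $F:X\to\ell_1$ with
$\|F(x)-F(y)\|_1=f(\|x-y\|_1)$ for all $x,y\in X$. For the target \emph{squared
Euclidean distances}, we ask instead for $F:X\to\ell_2$ with
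$\|F(x)-F(y)\|_2^2=f(\|x-y\|_1)$.
\end{definition}

\begin{definition}[Bernstein function]
We call $f:[0,\infty)\to[0,\infty)$ \emph{Bernstein} if $f(0)=0$ and, on
$(0,\infty)$, $f$ has a completely monotone derivative.
\end{definition}

\subsubsection{Main Result}

\begin{theorem}[{\cite[Theorem 1.9]{acmnss}}]\label{thm:metric}
Each of the following conditions on $f:[0,\infty)\to[0,\infty)$ implies the other
two:
\begin{enumerate}
\item being Bernstein;
\item transforming Manhattan distances to Manhattan distances;
\item transforming Manhattan distances to squared Euclidean distances.
\end{enumerate}
\end{theorem}

The implications $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$ are due to
Assouad~\cite{assouad} and Schoenberg~\cite{schoenberg}, and~\cite{acmnss} quotes
them. We prove them too, with explicit embeddings.

\subsection{Polynomials and Low Rank Matrices}\label{sec:rank}

The polynomial method in algorithm design exploits the fact that a polynomial of
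low degree, applied to each entry of a low rank matrix, keeps the rank low. The
third result is a converse.

\begin{definition}[Preserving low rank]
Write $M^f$ for the matrix with entries $f(M_{i,j})$. We say $f:\R\to\R$
\emph{preserves low-rank $n\times n$ matrices} if $M^f$ is singular whenever
$M\in\R^{n\times n}$ has rank at most $\lceil\log_2n\rceil+1$.
\end{definition}

\subsubsection{Main Result}

\begin{theorem}[{Strengthening of \cite[Theorem 1.14]{acmnss}}]\label{thm:rank}
Let $n\ge2$ and $d=\lceil\log_2n\rceil$. If $f:\R\to\R$ preserves low-rank
$n\times n$ matrices and is continuous on some nonempty open interval, then $f$ is
a polynomial of degree less than $d$. In the other direction, a polynomial of
degree $D$ preserves low-rank $n\times n$ matrices if $\binom{d+1+D}{D}<n$.
\end{theorem}

The theorem in~\cite{acmnss} assumes that $f$ is real analytic. The later conference
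version~\cite{neurips} treats piecewise continuous $f$. Our hypothesis includes
both cases. Section~\ref{sec:discussion} shows that some regularity is necessary,
and that degree less than $d$ is not by itself sufficient.

\section{Technique Overview}\label{sec:tech}

\subsection{Key Lemma}

Define the shift and difference operators
\[
T_ag(t)=g(t+a),\qquad \nabla_a=I-T_a .
\]
They commute, and $T_aT_b=T_{a+b}$. Given $a_1,\dots,a_m>0$ and
$S\subseteq[m]=\{1,\dots,m\}$, put $a(S)=\sum_{i\in S}a_i$ and
$\nabla_S=\prod_{i\in S}\nabla_{a_i}$. Thus $\nabla_\emptyset=I$ and
\begin{equation}\label{eq:diff}
\nabla_Sg(t)=\sum_{A\subseteq S}(-1)^{|A|}\,g\big(t+a(A)\big).
\end{equation}
The key lemma translates between these differences and matrices of distances, in
both directions.

\begin{lemma}[Differences and distances]\label{lem:key}
Let $g:[0,\infty)\to\R$ be any function, let $m\ge0$, and let $a_1,\dots,a_m>0$.
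\begin{enumerate}
\item For strings $z,z'\in\{0,1\}^m$,
\begin{equation}\label{eq:decomp}
g\Big(\sum_{i:\,z_i\ne z_i'}a_i\Big)=\sum_{S\subseteq[m]}w_S\,\one\big[z|_S=z'|_S\big],
\qquad\text{where } w_S=(\nabla_Sg)\big(a([m]\setminus S)\big).
\end{equation}
\item Let $t\ge0$ and $N\ge1$. For $A\subseteq[m]$ and $j\in[N]$, let
$p_{A,j}=\big(\sum_{i\in A}a_ie_i,\ \frac t2e_j\big)\in\R^m\times\R^N$. Then
\begin{equation}\label{eq:test}
\frac1{2^mN^2}\sum_{A,B,j,l}(-1)^{|A|+|B|}\,g\big(\|p_{A,j}-p_{B,l}\|_1\big)
=\frac1N\,\nabla_{[m]}g(0)+\Big(1-\frac1N\Big)\nabla_{[m]}g(t).
\end{equation}
\end{enumerate}
\end{lemma}

\paragraph{Warm-up: one coordinate.}
For $m=1$, Eq.~\eqref{eq:decomp} reads
\[
\begin{bmatrix}g(0)&g(a)\\ g(a)&g(0)\end{bmatrix}
=g(a)\begin{bmatrix}1&1\\1&1\end{bmatrix}
+\big(g(0)-g(a)\big)\begin{bmatrix}1&0\\0&1\end{bmatrix}.
\]
The general case multiplies out $m$ copies of this identity. For $m=0$,
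Eq.~\eqref{eq:test} averages $g$ over $N$ points at mutual distance $t$, and the
average tends to $g(t)$.

\paragraph{Related Work.}
The point set in part~2 comes from the finite-difference proof of Schoenberg's
Euclidean theorem, due to Kuelbs~\cite{kuelbs}, Wells and Williams~\cite{ww} and
Wendland~\cite[Theorem 7.13]{wendland}. That proof uses a simplex to show
positivity and doubles the points to take a difference. K\"uhn and
Schilling~\cite{ks} trace its essential step to Harzallah~\cite{harzallah}.
Eq.~\eqref{eq:test} is the same idea in $\ell_1$, with the induction written as one
formula. Part~1 is M\"obius inversion on the Boolean lattice, as in Choquet's
theory of alternating set functions~\cite{choquet}.

For analytic $f$, Madden and Thrampoulidis~\cite{mt} compute the generic rank of
$M^f$ using Cauchy--Binet expansions and Taylor series. Our rank argument is a
discrete version of a device of Leshno, Lin, Pinkus and Schocken~\cite{llps}, who
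obtain monomials by differentiating $f(t+\langle x,y\rangle)$ in $x$.

\subsection{Kernel Methods and Metric Transforms}

Complete monotonicity and the Bernstein property are sign conditions on finite
differences. Letting $N\to\infty$ in Eq.~\eqref{eq:test} shows that these signs are
necessary. Since $t$ stays fixed, no continuity is needed. This replaces the
eigenvalue formula, the binomial concentration argument and the separate continuity
lemma of~\cite{acmnss}.

Eq.~\eqref{eq:decomp} shows that the same signs are sufficient. Each term
$\one[z|_S=z'|_S]$ is an inner product of two standard basis vectors, and one minus
it is half their Manhattan distance. The usual route is longer. It writes $f$ as an
integral of functions $e^{-st}$ or $1-e^{-st}$ by Bernstein's theorem, and then
proves positive definiteness or $\ell_1$-embeddability for these functions;
see~\cite{schoenberg,assouad,dl}. One finite sum replaces all of these steps.

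\subsection{Polynomial Method Converse}

We apply $f$ to a matrix with entries $t+h|A\cap B|$, where $t$ depends on the row
and $A,B$ are subsets of $[d]$. Alternating sums of rows form a triangular matrix
whose diagonal entries are differences of $f$. So the rank is $2^d$ unless the
$d$-th difference of $f$ vanishes identically. This step holds for every function
$f$, and it needs neither power series nor zero sets of analytic functions.

\appendix
\section*{Appendix}

\paragraph{Roadmap.}
Section~\ref{sec:prelim} contains three classical lemmas, with proofs, so that
nothing depends on the references. Sections~\ref{sec:rankproof},
\ref{sec:metricproof} and~\ref{sec:kernelproof} prove Theorems~\ref{thm:rank},
\ref{thm:metric} and~\ref{thm:kernel}. Section~\ref{sec:keyproof} proves the key
lemma.

\section{Preliminaries}\label{sec:prelim}

\subsection{Completely Monotone and Bernstein Functions via Differences}

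Say that $g$ has \emph{nonnegative differences} if
$\nabla_{a_1}\cdots\nabla_{a_m}g\ge0$ on the domain of $g$, for all $m\ge1$ and all
$a_1,\dots,a_m>0$.

\begin{lemma}[{Classical; see \cite[Chapter IV]{widder} and \cite{bcr}}]\label{lem:signs}
A function $f:[0,\infty)\to\R$ is completely monotone if and only if $f\ge0$ and
$f$ has nonnegative differences. It is Bernstein if and only if $f(0)=0$ and $-f$
has nonnegative differences.
\end{lemma}

\begin{proof}
Taking $g=f$ and $g=-f$, it suffices to show that $g:[0,\infty)\to\R$ has
nonnegative differences exactly when
\begin{equation}\label{eq:smooth}
g \text{ is smooth on }(0,\infty),\qquad (-1)^mg^{(m)}\ge0\text{ there for all }m\ge1,
\qquad g\le g(0).
\end{equation}

Assume~\eqref{eq:smooth}. For $t>0$, the fundamental theorem of calculus gives
\[
\nabla_{[m]}g(t)=\int_0^{a_1}\!\!\cdots\!\int_0^{a_m}(-1)^mg^{(m)}(t+s_1+\dots+s_m)\,
\mathrm ds_m\cdots\mathrm ds_1\ge0 .
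\]
Let $t\downarrow0$. Since $g(0)\ge\lim_{t\downarrow0}g(t)$, and $g(0)$ has
coefficient $+1$ in Eq.~\eqref{eq:diff}, we also get $\nabla_{[m]}g(0)\ge0$.

Now assume that $g$ has nonnegative differences. Then
$g(0)-g(t)=\nabla_tg(0)\ge0$. On $(0,\infty)$, the cases $m=1,2$ show that $g$ is
monotone and midpoint convex, hence convex. So
$g_1=\lim_{a\downarrow0}\nabla_ag/a$ exists there. As a pointwise limit, $g_1$ is
nonnegative and has nonnegative differences, so it too is convex, and hence
continuous. A convex function with a continuous right derivative is
differentiable, so $g'=-g_1$. Repeating the argument with $g_1$ in place of $g$,
and so on, gives~\eqref{eq:smooth}.
\end{proof}

\subsection{Polynomials via Differences}

\begin{lemma}[{Classical; see Fr\'echet~\cite{frechet}}]\label{lem:frechet}
Let $d\ge1$, and suppose $f:\R\to\R$ satisfies $\nabla_h^df\equiv0$ for all $h>0$.
If $f$ is continuous on a nonempty open interval $J$, then $f$ is a polynomial of
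degree less than $d$.
\end{lemma}

For smooth $f$, which is all that the theorem of~\cite{acmnss} requires, this is
immediate: divide by $h^d$ and let $h\to0$.

\begin{proof}
A sequence whose $d$-th differences vanish is a polynomial sequence of degree less
than $d$. So $f$ agrees on $h\Z$ with a polynomial $p_h$ of degree less than $d$.
For each integer $q\ge1$ we have $p_{h/q}=p_h$, since the two agree on $h\Z$. Hence
$f=p_h$ on $h\Q$, and by continuity on $J$. Thus $p_h$ does not depend on $h$, and
the sets $h\Z$ cover $\R$.
\end{proof}

\subsection{Manhattan Distances via Cuts}

\begin{lemma}[{Classical; see \cite{dl}}]\label{lem:cuts}
For every finite $X\subseteq\ell_1$ there are $m\ge0$, weights $a_1,\dots,a_m>0$ and
a map $z:X\to\{0,1\}^m$ with $\|x-y\|_1=\sum_{i:\,z(x)_i\ne z(y)_i}a_i$ for all
$x,y\in X$.
\end{lemma}

\begin{proof}
In each coordinate, sort the distinct values taken by points of $X$. Every gap
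between consecutive values splits $X$ into two parts, and $\|x-y\|_1$ is the total
length of the gaps that separate $x$ from $y$. Only finitely many splits occur. Let
$a_i$ be the total length of the gaps giving the $i$-th split; it is at most the
diameter of $X$. Let $z(x)_i$ record the side of that split containing $x$.
\end{proof}

\section{Non-Polynomial Functions Raise the Rank}\label{sec:rankproof}

\subsection{A Triangular Matrix}

\begin{lemma}\label{lem:triangular}
Let $f:\R\to\R$ be any function, and suppose $\nabla_h^df\not\equiv0$ for some
$h>0$. Then some matrix $M$ has $\rank(M)\le d+1$ and $\rank(M^f)=2^d$.
\end{lemma}

\begin{proof}
For $0\le k\le d$ we have $\nabla_h^kf\not\equiv0$, so choose $t_k$ with
$\nabla_h^kf(t_k)\ne0$. Index rows by pairs $(k,A)$ with $A\subseteq[d]$, and
columns by sets $B\subseteq[d]$. Put
\[
M_{(k,A),B}=t_k+h|A\cap B|=\big\langle(t_k,h\one_A),(1,\one_B)\big\rangle .
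\]
These are inner products in $\R^{d+1}$, so $\rank(M)\le d+1$. For
$S\subseteq[d]$ and $k=|S|$,
\begin{equation}\label{eq:rows}
\sum_{A\subseteq S}(-1)^{|A|}M^f_{(k,A),B}=\nabla_h^kf(t_k)\cdot\one[S\subseteq B].
\end{equation}
Indeed, if $S\subseteq B$ this is Eq.~\eqref{eq:diff}. Otherwise, fix
$i\in S\setminus B$; the terms for $A$ and $A\triangle\{i\}$ cancel. So the row space
of $M^f$ contains the $2^d$ vectors $(\one[S\subseteq B])_B$. Ordering sets by size,
these vectors form a triangular matrix with unit diagonal.
\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Suppose $\nabla_h^df\not\equiv0$ for some $h>0$, and take $M$ from
Lemma~\ref{lem:triangular}. Since $2^d\ge n$, the matrix $M^f$ has an invertible
$n\times n$ submatrix. The corresponding submatrix of $M$ has rank at most $d+1$, so
$f$ does not preserve low-rank matrices. Hence a function that preserves them has
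$\nabla_h^df\equiv0$ for all $h>0$, and Lemma~\ref{lem:frechet} applies.

The other direction is the standard count. Write $M_{i,j}=\langle x_i,y_j\rangle$
with $x_i,y_j\in\R^{d+1}$. If $f$ has degree $D$, each row of $M^f$ lists the values
at $y_1,\dots,y_n$ of a polynomial of degree at most $D$ in $d+1$ variables. These
polynomials form a space of dimension $\binom{d+1+D}{D}$.
\end{proof}

\subsection{Discussion}\label{sec:discussion}

The restatement in~\cite[Theorem B.6]{acmnss} is worded as an equivalence with
degree less than $d$, and omits the regularity assumption. The proof there gives
the forward implication for analytic $f$. The literal wording fails in two ways.

First, degree less than $d$ does not suffice. For $n=4$, the function $f(t)=1+t$
sends the rank $3$ matrix $\operatorname{diag}(1,1,1,0)$ to an invertible matrix.

Second, regularity cannot be dropped. With the axiom of choice, there is a nonzero
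additive $\delta:\R\to\R$ with $\delta(st)=s\delta(t)+t\delta(s)$. It vanishes on
$\Q$, so it is not a polynomial. Yet $(UV)^\delta=U^\delta V+UV^\delta$, so $\delta$
at most doubles the rank, and it preserves low-rank matrices for $n\ge16$.

\section{Transforming Manhattan Distances}\label{sec:metricproof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
$(1)\Rightarrow(2)$. Given a finite $X\subseteq\ell_1$, take $a_i$ and $z$ from
Lemma~\ref{lem:cuts}. Apply Eq.~\eqref{eq:decomp} to $g=-f$. By
Lemma~\ref{lem:signs}, $w_S\ge0$ for $S\ne\emptyset$. The case $z=z'$ gives
$\sum_Sw_S=-f(0)=0$, and therefore
\[
f(\|x-y\|_1)=\sum_{S\ne\emptyset}w_S\,\one\big[z(x)|_S\ne z(y)|_S\big].
\]
For each $S$, let $e_\sigma$, $\sigma\in\{0,1\}^S$, be the standard basis of
$\R^{\{0,1\}^S}$. The right side is then $\|F(x)-F(y)\|_1$ for
\[
F(x)=\bigoplus_{S\ne\emptyset}\frac{w_S}{2}\,e_{z(x)|_S}.
\]

$(2)\Rightarrow(3)$. Apply Lemma~\ref{lem:cuts} to the image set. The map
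$x\mapsto(\sqrt{a_i}\,z(x)_i)_{i\in[m]}$ realizes its Manhattan distances as squared
Euclidean distances.

$(3)\Rightarrow(1)$. Taking $x=y$ gives $f(0)=0$. For vectors $y_u\in\ell_2$ and
reals $c_u$ with sum zero,
\[
-\sum_{u,v}c_uc_v\|y_u-y_v\|_2^2=2\Big\|\sum_uc_uy_u\Big\|_2^2\ge0 .
\]
Use this for the images of the points $p_{A,j}$, with coefficients $(-1)^{|A|}$,
which sum to zero when $m\ge1$. It shows that the left side of
Eq.~\eqref{eq:test} is nonnegative for $g=-f$. Letting $N\to\infty$, we see that
$-f$ has nonnegative differences. By Lemma~\ref{lem:signs}, $f$ is Bernstein.
\end{proof}

\section{Kernels of Manhattan Distance}\label{sec:kernelproof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
If $f$ is a positive definite Manhattan kernel, the left side of
Eq.~\eqref{eq:test} is nonnegative for $g=f$. Letting $N\to\infty$ gives
$\nabla_{[m]}f(t)\ge0$ for all $m\ge0$, $a_i>0$ and $t\ge0$. By
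Lemma~\ref{lem:signs}, $f$ is completely monotone.

Conversely, let $f$ be completely monotone. Given finitely many points, take $a_i$
and $z$ from Lemma~\ref{lem:cuts}, and apply Eq.~\eqref{eq:decomp} to $g=f$. Every
$w_S$ is nonnegative by Lemma~\ref{lem:signs}. Hence $f(\|x-y\|_1)$ is the Gram
matrix of the vectors $\bigoplus_{S\subseteq[m]}\sqrt{w_S}\,e_{z(x)|_S}$.
\end{proof}

\section{Differences and Distances}\label{sec:keyproof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
\emph{Part 1.} The operator $T_{a_i}+\one[z_i=z_i']\,\nabla_{a_i}$ equals $I$ if
$z_i=z_i'$, and equals $T_{a_i}$ otherwise. Multiplying over $i$ gives
\[
\prod_{i:\,z_i\ne z_i'}T_{a_i}
=\prod_{i=1}^m\big(T_{a_i}+\one[z_i=z_i']\,\nabla_{a_i}\big)
=\sum_{S\subseteq[m]}\one\big[z|_S=z'|_S\big]\,T_{a([m]\setminus S)}\nabla_S .
\]
Apply both sides to $g$ and evaluate at $0$.

\emph{Part 2.} We have $\|p_{A,j}-p_{B,l}\|_1=a(A\triangle B)+t\,\one[j\ne l]$ and
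$(-1)^{|A|+|B|}=(-1)^{|A\triangle B|}$. Each subset of $[m]$ equals $A\triangle B$
for exactly $2^m$ pairs $(A,B)$. By Eq.~\eqref{eq:diff}, the sum over $A,B$ is thus
$2^m\nabla_{[m]}g(0)$ for each of the $N$ pairs with $j=l$, and
$2^m\nabla_{[m]}g(t)$ for each of the other $N(N-1)$ pairs.
\end{proof}

\end{document}
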